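\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\qed{\hfill $\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}

\title{Sharp conditions for the stability of forced oscillations\\ emanating from a limit cycle or a family of periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A limit cycle driven by a small force of the same period tends to lock to the force at certain preferred phases. Let $x_0(t)$ be a $T$-periodic solution of $\dot x=f(x)$ whose orbit attracts exponentially, and consider
$$\dot x=f(x)+\eps g(t,x,\eps),$$
with $g$ of period $T$ in $t$. Malkin \cite{malkin} and Loud \cite{loud} identified these phases as the zeros of a periodic function $M(\theta)$. A simple zero produces one $T$-periodic solution, and the sign of $M'$ decides its stability. For existence alone it suffices that $M$ change sign \cite{kmn}. Stability at a degenerate zero is more delicate. Makarenkov and Ortega \cite{mo} proved that if $f$ and $g$ are analytic in $x$ and $M\not\equiv0$, then finitely many $T$-periodic solutions lie near the cycle, and each change of sign of $M$ yields an asymptotically stable or an unstable one, according to its direction. Their argument uses the fixed point index, and analyticity serves to isolate the periodic solutions.

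Several related results are known. Makarenkov and Martynova \cite{mm} treated degenerate zeros for analytic planar systems with negative divergence. Buic\u{a}, Llibre and Makarenkov allowed Lipschitz, piecewise differentiable perturbations at non-degenerate zeros, obtaining asymptotic stability in the averaging case \cite{blm1} and uniqueness for general families of periodic solutions \cite{blm2}. C\^andido and Novaes \cite{cn} decide the stability of a given smooth branch from higher order terms in $\eps$. Recently Pereira \cite{pereira} described the dynamics of smooth near-identity maps, and so of the averaging case, at a versally unfolded zero of finite multiplicity with one critical eigenvalue.

The aim of this paper is to determine exactly what $M$ implies about stability. For a limit cycle we remove analyticity altogether. If $f$ is $C^1$ and $g$ is Lipschitz, every passage of $M$ from positive to negative values produces a Lyapunov stable $T$-periodic solution, and all solutions near the cycle become $T$-periodic in the limit. The existence of a stable solution fails for H\"older perturbations, even at a simple zero. We then consider a family of periodic solutions with any number $k$ of parameters, such as the torus formed by $k$ uncoupled oscillators. An isolated zero $\theta_*$ of $M$ produces a stable solution for every $C^1$ perturbation with this function $M$ \emph{if and only if} $M'(\theta_*)$ has at least $k-1$ eigenvalues with negative real part and $-M$ has index one at $\theta_*$. Under this condition, asymptotic stability is guaranteed in the class $C^r$ if and only if the zero has finite multiplicity $m\le r$, and then $m$ is the best bound for the number of solutions. The theorem of \cite{mo} is a special case.

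The positive results rest on classical ideas. Persistence of the cycle as an invariant curve of the Poincar\'e map goes back to Levinson \cite{levinson}, and we use Hadamard's graph transform, as in \cite{hps}. The principle that the sign of a scalar bifurcation function governs stability is due to de Oliveira and Hale \cite{oh}. Stable fixed points of monotone maps are found between a sub- and a supersolution in \cite{dh}. We need a version of these facts for Lipschitz maps whose spectral gap may tend to zero with $\eps$, and we prove it in full. For $f=0$ and smooth $g$, part (a) of Theorem~\ref{t3} overlaps with \cite{pereira}. We know of no earlier form of the converse statements.

Section~\ref{s2} collects the facts needed about the unperturbed system. Section~\ref{s3} contains the theorems and the examples, and derives the theorems from five lemmas. These are proved in Section~\ref{s4}.

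\section{The unperturbed system}\label{s2}

All vector fields are continuous, $T$-periodic in $t$, and defined for $x$ in an open subset of $\R^n$. A function is \emph{of class $C^r$} if its derivatives up to order $r$ in the space variables exist and are continuous in all variables, including $t$ and $\eps\in[0,\eps_*]$. No differentiability in $t$ or $\eps$ is assumed. Stability is understood in the sense of Lyapunov.

Let $f$ be of class $C^1$, and suppose that
\begin{equation}\label{unp}
\dot x=f(t,x)
\end{equation}
has a family $x_0(t,\theta)$ of $T$-periodic solutions. Here $\theta$ ranges over an open subset of $\R^k$, $1\le k\le n$, and $\xi(\theta)=x_0(0,\theta)$ is a $C^1$ immersion. Let $Y(t,\theta)$ be the principal matrix solution of the variational equation along $x_0(t,\theta)$, and put $L(\theta)=Y(T,\theta)$. Then $L\xi'=\xi'$. We always assume that
\begin{equation}\label{floq}
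n-k\ \mbox{eigenvalues of $L(\theta)$ lie in the open unit disk.}
\end{equation}
If $E_\theta$ is the corresponding spectral subspace, then $\R^n={\rm Im}\,\xi'(\theta)\oplus E_\theta$.

\begin{lemma}\label{adj}
The equation $\dot Z=-Zf_x(t,x_0(t,\theta))$ has a unique $T$-periodic $k\times n$ matrix solution $Z(t,\theta)$ with $Z\,\partial_\theta x_0=I_k$. The kernel of $Z(0,\theta)$ is $E_\theta$.
\end{lemma}

\noindent{\bf Proof.} The solutions are $Z=\Pi Y^{-1}$ with $\Pi$ constant. Periodicity means $\Pi L=\Pi$, that is, $\Pi$ vanishes on ${\rm Im}(L-I_n)=E_\theta$. Since $\partial_\theta x_0=Y\xi'$, the normalization means $\Pi\xi'=I_k$. These two conditions determine $\Pi$. \qed

\medskip
By the \emph{limit cycle case} we mean that $f$ is autonomous, $k=1$, and $x_0(t,\theta)=x_0(t+\theta)$ for a non-constant solution $x_0(t)$. Let $T^*$ be its minimal period and $T=NT^*$. By (\ref{floq}) the orbit $\Gamma$ is orbitally asymptotically stable \cite[Ch.~13]{cl}, and we write $\mathcal A$ for its region of attraction. Let $Y_1(t)$ be an $n\times(n-1)$ matrix solution of the variational equation along $x_0(t)$ whose columns span $E_0$ at $t=0$. Since $Y(T^*,0)$ commutes with $L(0)$, there is an invertible matrix $A$, with spectral radius less than one, such that
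\begin{equation}\label{Y1}
Y_1(t+T^*)=Y_1(t)A,\qquad L(\theta)Y_1(\theta)=Y_1(\theta)A^N.
\end{equation}
In particular the columns of $Y_1(\theta)$ span $E_\theta$.

For instance, $\dot x=(1+i-|x|^2)x$, $x\in\mathbb C$, has the limit cycle $x_0(t)=e^{it}$. Its phase advances at unit speed regardless of the amplitude, so $Z(t,\theta)y={\rm Im}(e^{-i(t+\theta)}y)$.

\section{Main results and examples}\label{s3}

To the perturbed system
\begin{equation}\label{pert}
\dot x=f(t,x)+\eps g(t,x,\eps)
\end{equation}
we associate the Poincar\'e map $\p_\eps:x(0)\mapsto x(T)$ and the Malkin function
$$M(\theta)=\int_0^T Z(t,\theta)\,g(t,x_0(t,\theta),0)\,dt .$$
In the limit cycle case this is the function used in \cite{mo}, and it has period $T^*$.

\begin{theorem}\label{t1}
In the limit cycle case, let $f$ be $C^1$ and let $g$ be locally Lipschitz in $x$, uniformly in $t$ and $\eps$. Let $U$ be bounded and open, with $\Gamma\subset U\subset\overline U\subset\mathcal A$. Each of the following statements holds for all small $\eps>0$.
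\begin{itemize}
\item[(a)] If some $T$-periodic solution of (\ref{pert}) meets $\overline U$, then every solution meeting $\overline U$ is asymptotic to a $T$-periodic solution as $t\to+\infty$. A stable $T$-periodic solution meeting $\overline U$ is asymptotically stable if and only if it is isolated.
\item[(b)] If $\theta_-<\theta_+$ and $M(\theta_-)>0>M(\theta_+)$, there is a stable $T$-periodic solution with
$$x_\eps(t)=x_0(t+\theta_\eps)+O(\eps),\qquad \theta_-<\theta_\eps<\theta_+,\qquad M(\theta_\eps)\to0\ \mbox{ as }\eps\downarrow0.$$
If $M(\theta_-)<0<M(\theta_+)$, there is an unstable one of the same form.
\item[(c)] Suppose also that $f$ is of class $C^{r+1}$, $g$ is of class $C^r$, and all zeros of $M$ have finite multiplicity at most $r$. Then the number of $T$-periodic solutions meeting $\overline U$ is at most the number of zeros of $M$ in $[0,T^*[$, counted with multiplicity. In particular the stable solution in (b) is asymptotically stable.
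\end{itemize}
\end{theorem}

For analytic systems with $M\not\equiv0$, part (c) applies and we recover the theorem of \cite{mo}, with an explicit bound. Note that stability goes with \emph{decreasing} zeros. The statement in the arXiv version of \cite{mo} interchanges the two signs, while Steps 2 and 3 of its proof give the signs above.

We turn to general families. Let $1\le r\le\infty$, let $f$ and $\xi$ be of class $C^{r+1}$, and let $M$ be the Malkin function of a perturbation of class $C^r$. Fix an isolated zero $\theta_*$ of $M$ and put $J=M'(\theta_*)$. Denote by $\G^r$ the set of all perturbations of class $C^r$ whose Malkin function equals $M$ near $\theta_*$. The decisive condition is
\begin{itemize}
\item[(S)] $J$ has at least $k-1$ eigenvalues with negative real part, counted with multiplicity, and the Brouwer index of $-M$ at $\theta_*$ is $1$.
\end{itemize}

Suppose that $0$ is a semisimple eigenvalue of $J$, of multiplicity $\ell\ge1$. After an affine change of parameter we have $\theta_*=0$, $\theta=(u,p)\in\R^\ell\times\R^{k-\ell}$, $M=(M_1,M_2)$ and $J={\rm diag}(0,J_1)$, with $J_1$ invertible. Near the origin, $M_2=0$ is equivalent to $p=\psi(u)$, where $\psi'(0)=0$. The \emph{reduced function}
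$$\mu(u)=M_1(u,\psi(u))$$
has an isolated zero at $0$, and $\mu'(0)=0$. The product formula for the index \cite{kz} gives ${\rm index}(-M,0)={\rm sign}\det(-J_1)\cdot{\rm index}(-\mu,0)$. If $J$ has exactly $k-1$ eigenvalues with negative real part, the remaining one is real, and the index of $-M$ is $-1$ when it is positive. Hence (S) holds precisely in two situations:
\begin{itemize}
\item[(S1)] all eigenvalues of $J$ have negative real part;
\item[(S2)] $0$ is a simple eigenvalue, the others have negative real part, and $u\mu(u)<0$ for small $u\ne0$.
\end{itemize}
The \emph{multiplicity} $m$ of $\theta_*$ is $1$ if $J$ is invertible. If $0$ is a simple eigenvalue, $m$ is the least integer $j\le r$ with $\mu^{(j)}(0)\ne0$, and $m=\infty$ if there is none.

\begin{theorem}\label{t2}
Let $r=1$.
\begin{itemize}
\item[(a)] If (S) holds, then for every $g\in\G^1$ and all small $\eps>0$ the system (\ref{pert}) has a stable $T$-periodic solution, which tends uniformly to $x_0(t,\theta_*)$ as $\eps\downarrow0$.
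\item[(b)] If (S) fails, there are $g\in\G^1$, a neighborhood $\V$ of $\xi(\theta_*)$ and a sequence $\eps_j\downarrow0$ such that, for $\eps=\eps_j$, every $T$-periodic solution starting in $\V$ is unstable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $1\le r\le\infty$ and assume (S).
\begin{itemize}
\item[(a)] If $m<\infty$, then for every $g\in\G^r$ there is a neighborhood $\V$ of $\xi(\theta_*)$ in which, for small $\eps>0$, at most $m$ solutions of period $T$ start. At least one of them is asymptotically stable, and all of them tend to $x_0(t,\theta_*)$. For some $g\in\G^r$ there are exactly $m$.
\item[(b)] If $m=\infty$, there are $g\in\G^r$ and a neighborhood $\V$ of $\xi(\theta_*)$ such that, for all small $\eps>0$, no $T$-periodic solution starting in $\V$ is asymptotically stable.
\end{itemize}
\end{theorem}

Thus the classical condition (S1) is necessary and sufficient for asymptotic stability throughout $\G^1$. The proof of Theorem~\ref{t2}(b) also works in $\G^r$, $r\ge2$, unless $0$ is a semisimple eigenvalue of multiplicity at least two and the other eigenvalues have negative real part. In that case we do not know whether a counterexample in $\G^r$ exists for every $M$. It certainly can exist. For $f=0$ and $g=-|x|^2x+\eps(1+i)x$, $x\in\mathbb C$, the origin is asymptotically stable for $\dot\theta=M(\theta)$, yet for small $\eps$ the only $T$-periodic solution is $x=0$, which is unstable.

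\medskip
\noindent{\bf Example 1.} Consider two coupled oscillators with $T=2\pi$,
\begin{align*}
\dot x_1&=(1+i-|x_1|^2)x_1+\eps(x_2+e^{it})+\eps^2g_1(t,x,\eps),\\
\dot x_2&=(1+i-|x_2|^2)x_2+\eps(x_1-\tfrac12e^{it})+\eps^2g_2(t,x,\eps).
\end{align*}
For the family $x_j=e^{i(t+\theta_j)}$ we obtain
$$M(\theta)=2\pi\left(\sin(\theta_2-\theta_1)-\sin\theta_1,\ \sin(\theta_1-\theta_2)+\tfrac12\sin\theta_2\right).$$
The matrix $M'(0)$ has eigenvalues $0$ and $-5\pi$, with eigenvectors $(1,2)$ and $(2,-1)$. As $M$ is odd, $\psi(u)=O(u^3)$. From $M(u,2u)=(0,-\pi u^3)+O(u^5)$ we get $\mu(u)=-\frac{2\pi}5u^3+O(u^5)$, so (S2) holds with $m=3$. A stable $2\pi$-periodic solution therefore emanates from $(e^{it},e^{it})$ for any $g_1,g_2$ of class $C^1$. If they are of class $C^3$, at most three such periodic solutions emanate, and one is asymptotically stable.

\medskip
\noindent{\bf Example 2.} The Lipschitz condition in Theorem~\ref{t1} cannot be replaced by a H\"older condition. On a planar annulus with coordinates $\vartheta\in\R/T\mathbb Z$ and $\rho$, take $\dot\vartheta=1$, $\dot\rho=-\rho$ and $T=1/4$. Put $u=\vartheta-t$ and $Q=u^2-u\rho+\rho^2$. On a small disk $D$ around $(u,\rho)=0$ define
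$$g=(-u+\lambda\rho,\ \lambda(\rho-u)),\qquad\lambda=\log(1/Q),\qquad g(0)=0,$$
and extend $g$ by a cut-off. It has modulus of continuity $O(h\log(1/h))$. So it is H\"older with every exponent below one, and solutions are unique by Osgood's criterion. Near zero, $M(\theta)=-T\theta$. With $s=\eps\lambda$ and $0<\eps\le1$, the system in $D$ is
$$\dot u=-\eps u+s\rho,\qquad\dot\rho=-su+(s-1)\rho .$$
Its matrix has determinant $s^2-\eps s+\eps>0$, so the origin is the only equilibrium. Moreover
$$\dot Q=sQ-\eps u(2u-\rho)-\rho(2\rho-u)\ge(s-8)Q.$$
Since $s\to\infty$ at the origin, the origin is unstable. On a closed orbit in $D$ we have $s\le8$ where $Q$ is minimal, and hence everywhere. The matrix then has norm less than $14$. The orbit surrounds the origin, so its period is at least $2\pi/14>T$. Thus $x_0(t)=(t,0)$ is the only $T$-periodic solution staying in $D$, and it is unstable.

With the same $f$, the Lipschitz perturbation $g=(-{\rm sign}(u)\max\{|u|-|\rho|,0\},\,1)$ also has $M(\theta)=-T\theta$ near zero. The nearby $T$-periodic solutions form the segment $\rho=\eps$, $|u|\le\eps$. So stability in Theorem~\ref{t1}(b) cannot be improved to asymptotic stability, even at a simple zero.

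\medskip
We now state the lemmas on which the theorems depend. Let $I$ be a compact interval and $B$ a closed ball of radius $R$ in a finite dimensional normed space. Give $I\times B$ the maximum norm. A map
$$F(u,v)=(u+a(u,v),\,b(u,v)),\qquad a:I\times B\to\R,\quad b:I\times B\to B,$$
is \emph{admissible} if ${\rm Lip}(a)\le\eta$ and ${\rm Lip}(b)\le1-3\eta$ for some $\eta\in\,]0,1/3[$. Let $\gamma(u)$ be the fixed point of $b(u,\cdot)$, and put $d(u)=a(u,\gamma(u))$. These functions are continuous, and the fixed points of $F$ are the points $(c,\gamma(c))$ with $d(c)=0$.

\begin{lemma}\label{red}
Let $F$ be admissible.
\begin{itemize}
\item[(i)] A fixed point $(c,\gamma(c))$ in the interior of $I\times B$ is stable if and only if there are $c_-<c<c_+$, arbitrarily close to $c$, with $d(c_-)\ge0\ge d(c_+)$. If it is stable and isolated, it is asymptotically stable.
\item[(ii)] If $c_\pm\in I$ and $d(c_-)\ge0\ge d(c_+)$, every orbit starting in $[c_-+2R,c_+-2R]\times B$ stays in $I\times B$ and converges to a fixed point.
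\item[(iii)] Let $c_-<c_+$ in $I$, and let all fixed points with $c_-<c<c_+$ be interior. One of them is stable if $d(c_-)>0>d(c_+)$, and one of them is unstable if $d(c_-)<0<d(c_+)$.
\end{itemize}
\end{lemma}

The next two lemmas put $\p_\eps$ in admissible form, first along the whole cycle and then near a zero of $M$.

\begin{lemma}\label{tube}
In the setting of Theorem~\ref{t1}, let $I$ be a compact interval and $\Psi(u,v)=x_0(u)+Y_1(u)v$. There are a norm on $\R^{n-1}$ and arbitrarily small balls $B$ centered at $0$ such that $\Psi$ is a local diffeomorphism at the points of $I\times B$ and the following holds for small $\eps$. There is an admissible map $F_\eps$ with $\Psi\circ F_\eps=\p_\eps\circ\Psi$. A point $z\in I\times B$ is fixed by $F_\eps$ if and only if $\Psi(z)$ is fixed by $\p_\eps$. Uniformly on $I$,
$$\gamma_\eps=O(\eps),\qquad d_\eps=\eps M+o(\eps).$$
\end{lemma}

\begin{lemma}\label{loc}
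Let $g\in\G^r$. There are arbitrarily small neighborhoods $\V$ of $\xi(\theta_*)$ with the following properties for small $\eps>0$.
\begin{itemize}
\item[(i)] All fixed points of $\p_\eps$ in $\V$ tend to $\xi(\theta_*)$ as $\eps\downarrow0$.
\item[(ii)] If $J$ is invertible, there is exactly one. It is asymptotically stable under (S1).
\item[(iii)] Suppose that $0$ is a simple eigenvalue of $J$ and the others have negative real part. For every small $\delta$, and $\eps$ small enough, there are coordinates in which $\p_\eps$ is an admissible map on a set $[-\delta,\delta]\times B$. This set lies in $\V$, and its interior contains all the fixed points in $\V$. Moreover $d_\eps/\eps\to\mu$ in $C^j[-\delta,\delta]$ for every integer $j\le r$.
\end{itemize}
\end{lemma}

The last two lemmas produce the counterexamples.

\begin{lemma}\label{real}
Let $h(\theta,\eps)\in\R^k$ be of class $C^r$ for $\theta$ near $\theta_*$, with $h(\cdot,0)=M$. There is $g\in\G^r$ such that, for small $\V$ as in Lemma~\ref{loc} and small $\eps>0$, the $T$-periodic solutions starting in $\V$ are exactly the functions $x_0(t,\theta)$ with $\theta$ near $\theta_*$, $\xi(\theta)\in\V$ and $h(\theta,\eps)=0$. Such a solution is unstable if $\partial_\theta h(\theta,\eps)$ has an eigenvalue with positive real part.
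\end{lemma}

\begin{lemma}\label{split}
Let $0$ be a semisimple eigenvalue of $J$ of multiplicity $\ell\ge2$. On some closed ball around $\theta_*$ there are maps $h_j\to M$ in $C^1$ such that $h_j'$ has a positive eigenvalue at every zero of $h_j$.
\end{lemma}

Throughout, $\chi:[0,\infty[\,\to[0,1]$ is a smooth function that vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty[$. If $q$ is $C^j$ and its derivatives of orders $0,\dots,j$ vanish at the origin, Leibniz' rule gives
\begin{equation}\label{cut}
\bigl(1-\chi(|\cdot|/s)\bigr)\,q\to0\quad\mbox{in $C^j$ as }s\downarrow0.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{t1}.} Apply Lemma~\ref{tube} with $R\le T^*/2$ and an interval $I$ containing $[-4T^*,4T^*]$ and, for part (b), $\theta_\pm$. Since $\gamma_\eps=O(\eps)$, the fixed points of $F_\eps$ lie over the interior of $B$. At an interior fixed point, $\Psi$ is a local conjugacy and preserves stability properties.

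\noindent\underline{Step 1.} Entering the neighborhood of the cycle.

The set $\mathcal N=\Psi([-T^*,T^*]\times B)$ is a neighborhood of $\Gamma$, and $\Gamma$ attracts the compact set $\overline U$ uniformly under (\ref{unp}). By continuous dependence there is an integer $j_0$ such that, for small $\eps$, every solution of (\ref{pert}) meeting $\overline U$ at a time in $[0,T]$ satisfies $x(j_0T)\in\mathcal N$. Other times are reduced to this case by a shift of a multiple of $T$. In particular, a $T$-periodic solution meeting $\overline U$ starts at a point $\Psi(c,\gamma_\eps(c))$ with $|c|\le T^*$ and $d_\eps(c)=0$.

\noindent\underline{Step 2.} Proof of (a).

Suppose that there is such a solution. By (\ref{Y1}), its initial point also equals $\Psi(c\pm3T^*,A^{\mp3}\gamma_\eps(c))$, and $A^{\mp3}\gamma_\eps(c)\in B$ for small $\eps$. Hence $d_\eps$ vanishes at $c_\pm=c\pm3T^*$. As $[-T^*,T^*]\subset[c_-+2R,c_+-2R]$, Lemma~\ref{red}(ii) shows that every orbit of $\p_\eps$ starting in $\mathcal N$ converges to a fixed point. With Step 1 this gives the first assertion. The second follows from Lemma~\ref{red}(i), since an asymptotically stable fixed point is necessarily isolated.

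\noindent\underline{Step 3.} Proof of (b).

For small $\eps$, the numbers $d_\eps(\theta_\pm)$ have the signs of $M(\theta_\pm)$. Lemma~\ref{red}(iii) gives a fixed point $(\theta_\eps,\gamma_\eps(\theta_\eps))$ of the required type. The estimates follow from $\gamma_\eps=O(\eps)$, from $0=d_\eps(\theta_\eps)=\eps M(\theta_\eps)+o(\eps)$, and from Gronwall's inequality on $[0,T]$.

\noindent\underline{Step 4.} Proof of (c).

The zeros $\theta_i$ of $M$ in $[0,T^*[$ are isolated, hence finite in number. Let $m_i$ be their multiplicities, and let $\V_i$ be given by Lemma~\ref{loc}. In Step 1 we have $M(c)=o(1)$, so for small $\eps$ every $T$-periodic solution meeting $\overline U$ starts in some $\V_i$. If $m_i=1$, exactly one starts in $\V_i$. If $m_i\ge2$, use Lemma~\ref{loc}(iii), with $\delta$ so small that $\mu^{(m_i)}\ne0$ on $[-\delta,\delta]$. The same then holds for $d_\eps^{(m_i)}$, and by Rolle's theorem $d_\eps$ has at most $m_i$ zeros. The last assertion follows from (a). \qed

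\medskip
\noindent{\bf Proof of Theorem~\ref{t2}.} (a) Under (S1) use Lemma~\ref{loc}(ii). Under (S2), Lemma~\ref{loc}(iii) gives $d_\eps(-\delta)>0>d_\eps(\delta)$, and Lemma~\ref{red}(iii) yields a stable fixed point. It converges by Lemma~\ref{loc}(i).

(b) We choose $h$ in Lemma~\ref{real} according to the spectrum of $J$. In Cases 1--4, $\theta_*$ is the only zero of $h(\cdot,\eps)$ near $\theta_*$.

\noindent\underline{Case 1.} $J$ has an eigenvalue with positive real part. Take $h=M$.

\noindent\underline{Case 2.} $J$ has an eigenvalue $i\omega$, with $\omega\neq0$ real. Take $h=(I_k-\eps J)M$. Its derivative at $\theta_*$ has the eigenvalue $i\omega+\eps\omega^2$.

\noindent\underline{Case 3.} There are vectors with $Je_2=e_1\ne0$ and $Je_1=0$. Choose a matrix $S$ with $Se_1=e_2$ and take $h=(I_k+\eps S)M$. Then $(I_k+\eps S)J(e_1+\eps e_2)=\eps(e_1+\eps e_2)$, so $\eps$ is an eigenvalue.

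If none of these occurs then, since (S1) fails, $0$ is a semisimple eigenvalue of multiplicity $\ell\ge1$ and the other eigenvalues have negative real part.

\noindent\underline{Case 4.} $\ell=1$. Take $h=M$. Since (S2) fails, $\mu(\delta)>0$ or $\mu(-\delta)<0$ for small $\delta$. The function $d_\eps$ of Lemma~\ref{loc}(iii) has a single zero $c$. It is therefore positive on $]c,\delta]$ or negative on $[-\delta,c[$, and the fixed point is unstable by Lemma~\ref{red}(i).

\noindent\underline{Case 5.} $\ell\ge2$. With $h_j$ from Lemma~\ref{split}, put $h(\cdot,1/j)=h_j$ and $h(\cdot,0)=M$, and interpolate linearly in $\eps$. Then $h$ is of class $C^1$, and the conclusion holds with $\eps_j=1/j$ for large $j$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}.} (a) If $m=1$, this is Lemma~\ref{loc}(i)--(ii). If $m\ge2$, Rolle's theorem gives the bound, as in Step 4 above. The stable fixed point found in the proof of Theorem~\ref{t2}(a) is then isolated, and so asymptotically stable by Lemma~\ref{red}(i).

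To attain the bound, let $q_\eps$ be the polynomial of degree less than $m$ that interpolates $\mu$ at $\eps,2\eps,\dots,m\eps$. As $\eps\downarrow0$ it tends to the Taylor polynomial of $\mu$ of order $m-1$, which is zero. Apply Lemma~\ref{real} to $h=(M_1-q_\eps(u),M_2)$, which vanishes at the $m$ points $(j\eps,\psi(j\eps))$.

(b) Apply Lemma~\ref{real} to
$$h=\Bigl(M_1-\bigl(1-\chi(|u|/\eps)\bigr)\mu(u),\ M_2\Bigr).$$
By (\ref{cut}) this map is of class $C^r$ up to $\eps=0$, where it equals $M$. Its zeros form the arc $p=\psi(u)$, $|u|\le\eps$. Hence no $T$-periodic solution starting in $\V$ is isolated. \qed

\section{Proofs of the Lemmas}\label{s4}

\noindent{\bf Proof of Lemma~\ref{red}.} Extend $a$ and $b$ to $\R\times B$ by composing with the nearest point retraction $\R\to I$. This preserves the Lipschitz constants.

\noindent\underline{1. An invariant curve.} Let $\phi:\R\to B$ be $1$-Lipschitz. The map $\varphi(u)=u+a(u,\phi(u))$ is an increasing homeomorphism of $\R$, with difference quotients at least $1-\eta$. Thus $F$ maps the graph of $\phi$ onto the graph of a function $\phi^\sharp:\R\to B$ with Lipschitz constant at most $(1-3\eta)/(1-\eta)<1$. If $(u_1,v_1)=F(u,v)$ and $e=|v-\phi(u)|$, then
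\begin{equation}\label{est}
|u_1-\varphi(u)|\le\eta e,\qquad|v_1-\phi^\sharp(u_1)|\le(1-3\eta)e+\eta e=(1-2\eta)e.
\end{equation}
Taking $(u,v)$ on a second graph, we see that $\phi\mapsto\phi^\sharp$ is a contraction in the uniform norm. From now on $\phi$ is its fixed point.

\noindent\underline{2. The sign of $d$.} Invariance gives $b(u,\phi(u))=\phi(\varphi(u))$. Therefore
$$|\phi(u)-\gamma(u)|\le|\varphi(u)-u|+(1-3\eta)|\phi(u)-\gamma(u)|,$$
and so
$$|\varphi(u)-u-d(u)|\le\eta|\phi(u)-\gamma(u)|\le\tfrac13|\varphi(u)-u|.$$
Hence $d(u)$ and $\varphi(u)-u$ have the same sign and the same zeros, and $\phi=\gamma$ at these zeros.

\noindent\underline{3. Comparison.} Put $e_1=|v_1-\phi(u_1)|$. By (\ref{est}),
$$u_1+e_1\le\varphi(u)+(1-\eta)e\le\varphi(u+e),$$
and in the same way $u_1-e_1\ge\varphi(u-e)$. So the set $\{u+e\le c\}$ is positively invariant if $d(c)\le0$, and the set $\{u-e\ge c\}$ is positively invariant if $d(c)\ge0$.

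It follows that every bounded orbit $(u_j,v_j)$ converges. Indeed, $e_j\to0$ by (\ref{est}). If $\liminf u_j<c<\limsup u_j$, the orbit visits both sets, and one of them is positively invariant. This forces $\limsup u_j\le c$ or $\liminf u_j\ge c$, a contradiction. The limit of the orbit is a fixed point.

\noindent\underline{4. Conclusion.} If $d(c_-)\ge0\ge d(c_+)$, the set
$$W=\{(u,v):\ c_-\le u-e,\ u+e\le c_+\}$$
is positively invariant and bounded. Since $e\le2R$, this proves (ii).

If such points $c_\pm$ exist arbitrarily near a zero $c$, on either side of it, the sets $W$ form a basis of neighborhoods of $(c,\gamma(c))$, which is therefore stable. If it is also isolated, all orbits in a small $W$ converge to it. If such points do not exist, then $d>0$ on some interval $]c,c+\rho]$ or $d<0$ on some interval $[c-\rho,c[$. The orbits of $\varphi$ in that interval move away from $c$ and leave it, so the fixed point is unstable. This proves (i).

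In the first case of (iii), take $c=\sup\{u\in[c_-,c_+]:d(u)>0\}$. Then $d(c)=0$, $d\le0$ on $[c,c_+]$, and points with $d>0$ accumulate at $c$ from the left. In the second case, take the largest zero of $d$ in $[c_-,c_+]$. Now apply (i). \qed

\medskip
The next two proofs use the first order expansion of $\p_\eps$. Let $x^\eps(t)$ be the solution of (\ref{pert}) with $x^\eps(0)=x$. Then $y=(x^\eps-x^0)/\eps$ solves
$$\dot y=\Bigl(\int_0^1f_x\bigl(t,x^0+s(x^\eps-x^0)\bigr)ds\Bigr)y+g(t,x^\eps,\eps),\qquad y(0)=0 .$$
This linear problem also makes sense for $\eps=0$. Thus $\p_\eps=\p_0+\eps G_\eps$, where $G_\eps(x)=y(T)$ is continuous up to $\eps=0$, and is of class $C^r$ when $f$ is $C^{r+1}$ and $g$ is $C^r$. For $\eps=0$ and $x=\xi(\theta)$ we have $\frac d{dt}(Zy)=Zg$. Integrating over a period,
\begin{equation}\label{ZG}
Z(0,\theta)\,G_0(\xi(\theta))=M(\theta).
\end{equation}

\noindent{\bf Proof of Lemma~\ref{tube}.} Choose a norm with $q=\|A^N\|<1$, and put $\eta=(1-q)/4$. The matrix $\Psi'(u,0)=(\dot x_0(u)\,|\,Y_1(u))$ is invertible. By compactness, $\Psi$ maps a ball of fixed radius around $(u,0)$, $u\in I$, diffeomorphically onto a set containing a ball of fixed radius around $x_0(u)$. For small $R$ and $\eps$, let $F_\eps(u,v)$ be the unique point of the first ball that $\Psi$ sends to $\p_\eps(\Psi(u,v))$. Uniqueness gives the assertion about fixed points.

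Consider two solutions starting near $x_0(u)$. Their difference $\Delta$ satisfies
$$\dot\Delta=f'(x_0(t+u))\Delta+o(1)|\Delta|\quad\mbox{on }[0,T],$$
because $f'$ is continuous and $\eps g$ has Lipschitz constant $O(\eps)$. Here $o(1)$ tends to zero, uniformly in $u$, as $\eps\to0$ and the initial points approach $x_0(u)$. By Gronwall's inequality, $\p_\eps-L(u)$ has Lipschitz constant $o(1)$ near $x_0(u)$. By (\ref{Y1}),
$$\Psi'(u,0)^{-1}L(u)\Psi'(u,0)={\rm diag}(1,A^N).$$
Composing with the $C^1$ map $\Psi$ and its local inverse, we obtain
\begin{equation}\label{lip}
{\rm Lip}\bigl(F_\eps-{\rm diag}(1,A^N)\bigr)\to0\quad\mbox{on }I\times B\quad\mbox{as }R+\eps\to0 .
\end{equation}
This holds locally at first, and then globally because $I\times B$ is convex. Fix $R$ so that this constant is at most $\eta$ for small $\eps$. Then ${\rm Lip}(a_\eps)\le\eta$ and ${\rm Lip}(b_\eps)\le q+\eta=1-3\eta$.

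By Lemma~\ref{adj}, the first row of $\Psi'(u,0)^{-1}$ is $Z(0,u)$. So (\ref{ZG}) gives
$$a_\eps(u,0)=\eps M(u)+o(\eps),\qquad b_\eps(u,0)=O(\eps).$$
Hence $b_\eps$ takes values in $B$ for small $\eps$, and $|\gamma_\eps(u)|\le|b_\eps(u,0)|/(3\eta)=O(\eps)$. Finally, (\ref{lip}) applied on a ball of radius $O(\eps)$ gives $a_\eps(u,\gamma_\eps(u))-a_\eps(u,0)=o(\eps)$. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{loc}.} Take $\theta_*=0$. When $k=n$, the variables $y$ and $w$ below are absent.

\noindent\underline{1. A normal form.} Let the columns of a matrix $E$ be a basis of $E_{\theta_*}$. In the $C^{r+1}$ chart $\Phi(\theta,y)=\xi(\theta)+Ey$, the map $\p_0$ fixes the points $(\theta,0)$. Therefore $\p_\eps$ becomes
\begin{equation}\label{chart}
(\theta,y)\mapsto\bigl(\theta+C(\theta,y)y+\eps H^1_\eps(\theta,y),\ K(\theta,y)y+\eps H^2_\eps(\theta,y)\bigr),
\end{equation}
with $C$, $K$ and $H_\eps=(H_\eps^1,H_\eps^2)$ of class $C^r$, and $H_0(\theta,0)=\Phi'(\theta,0)^{-1}G_0(\xi(\theta))$. Since $E_{\theta_*}$ is invariant, $C(0,0)=0$, and $K_*=K(0,0)$ satisfies $q=\|K_*\|<1$ in a suitable norm.

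The matrix $Z(0,\theta)\Phi'(\theta,0)$ has first block $I_k$, and it is unchanged on right multiplication by the derivative of (\ref{chart}) at $y=0$, $\eps=0$. So its second block is $C(I_{n-k}-K)^{-1}$, evaluated at $(\theta,0)$. By (\ref{ZG}),
$$M(\theta)=H_0^1(\theta,0)+C(\theta,0)\omega(\theta),\qquad\mbox{where }\ \omega(\theta)=(I_{n-k}-K(\theta,0))^{-1}H^2_0(\theta,0).$$
Substitute $y=\eps(\omega(\theta)+w)$. The map becomes $(\theta,w)\mapsto(\theta+\eps\alpha_\eps,\beta_\eps)$, with
\begin{align*}
\alpha_\eps&=C(\theta,y)(\omega(\theta)+w)+H^1_\eps(\theta,y),\\
\beta_\eps&=K(\theta,y)(\omega(\theta)+w)+H^2_\eps(\theta,y)-\omega(\theta+\eps\alpha_\eps).
\end{align*}
For bounded $w$ these functions are of class $C^r$ up to $\eps=0$, and
\begin{equation}\label{nf}
\alpha_0=M(\theta)+C(\theta,0)w,\qquad\beta_0=K(\theta,0)w .
\end{equation}
At the origin, $(\alpha_0,\beta_0)$ vanishes and has derivative ${\rm diag}(J,K_*)$.

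\noindent\underline{2. Location of the fixed points.} Let $\V$ be the image under $\Phi$ of a product of small closed balls, on which $\|K\|\le(1+q)/2$ and $M$ vanishes only at $0$. By (\ref{chart}), a fixed point in $\V$ has $y=O(\eps)$, so $w$ is bounded. Any limit of such points $(\theta,w)$ as $\eps\downarrow0$ solves $\alpha_0=0$, $\beta_0=w$. By (\ref{nf}) it is the origin. This proves (i).

If $J$ is invertible, the implicit function theorem for $\alpha_\eps=0$, $\beta_\eps=w$ gives exactly one fixed point.

\noindent\underline{3. Admissibility.} In the situation of (iii), write $\theta=(u,p)$ and $\alpha_\eps=(\alpha^1_\eps,\alpha^2_\eps)$. A quadratic Lyapunov function for $J_1$ provides a norm and a number $\kappa>0$ with $\|I_{k-1}+\eps J_1\|\le1-\kappa\eps$ for small $\eps$. Put $v=(p,w)$, use maximum norms, and let $\sigma=\frac14\min\{\kappa,1-q\}$. For small $\delta$ and $\eps$, the maps $\alpha_\eps-(0,J_1p)$ and $\beta_\eps-K_*w$ have Lipschitz constant at most $\sigma$ on the box $|u|,|v|\le\delta$. Set
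$$a=\eps\alpha^1_\eps,\qquad b=(p+\eps\alpha^2_\eps,\ \beta_\eps).$$
Then ${\rm Lip}(a)\le\sigma\eps$. The two components of $b$ have Lipschitz constants at most
$$1-\kappa\eps+\sigma\eps\le1-3\sigma\eps\qquad\mbox{and}\qquad q+\sigma\le1-3\sigma .$$
At the origin they are $o(\eps)$ and $o(1)$ respectively. For fixed $\delta$ and small $\eps$, both therefore have norm at most $\delta$ on the box. So the map is admissible with $\eta=\sigma\eps$. By Step 2, the interior of the box contains all fixed points in $\V$.

Under (S1), the same estimates with $p=\theta$ and no variable $u$ show that the map is a contraction of the box. This completes (ii).

\noindent\underline{4. The function $d_\eps$.} The point $\gamma_\eps(u)$ solves $\alpha^2_\eps=0$, $\beta_\eps=w$. For $\eps=0$ this system has the solution $(p,w)=(\psi(u),0)$, which is interior to the ball $|v|\le\delta$ because $\psi'(0)=0$. Its Jacobian in $(p,w)$ at the origin is the invertible matrix ${\rm diag}(J_1,K_*-I_{n-k})$. By the implicit function theorem, for small $\delta$ the function $\gamma_\eps(u)$ is of class $C^r$ up to $\eps=0$. Hence so is $d_\eps(u)/\eps=\alpha^1_\eps(u,\gamma_\eps(u))$. Its value at $\eps=0$ is $\mu(u)$. \qed

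\medskip
\noindent{\bf Proof of Lemma~\ref{real}.} For $x$ near $x_0(t,\theta_*)$, solve
$$Z(t,\theta_*)\bigl(x-x_0(t,\Theta)\bigr)=0$$
for $\Theta$ near $\theta_*$. The derivative in $\Theta$ at $\theta_*$ is $-I_k$. We obtain a $T$-periodic function $\Theta(t,x)$ of class $C^{r+1}$, with $\Theta(t,x_0(t,\theta))=\theta$. Define
$$g(t,x,\eps)=\frac1T\,\partial_\theta x_0(t,\Theta(t,x))\,h(\Theta(t,x),\eps)$$
near $x_0(t,\theta_*)$, and extend it by a cut-off. By Lemma~\ref{adj}, its Malkin function near $\theta_*$ is $h(\cdot,0)=M$. Moreover, for $\theta(t)$ near $\theta_*$, the function $x_0(t,\theta(t))$ solves (\ref{pert}) exactly when
\begin{equation}\label{ode}
\dot\theta=\frac\eps T\,h(\theta,\eps).
\end{equation}
So the second component of (\ref{chart}) vanishes at $y=0$. For small $\V$ and $\eps$ it is a contraction in $y$, and hence all fixed points in $\V$ have $y=0$. They correspond to $T$-periodic solutions of (\ref{ode}).

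Let $\Lambda$ be a Lipschitz constant for $h$. For such a solution $\dot\theta$ has zero mean, so
$$\max|\dot\theta|\le\max_{s,t\in[0,T]}|\dot\theta(t)-\dot\theta(s)|\le\eps\Lambda\max|\dot\theta| .$$
Thus $\theta(t)$ is constant when $\eps\Lambda<1$. Finally, a linearly unstable equilibrium of (\ref{ode}) is unstable, and it gives an unstable solution of (\ref{pert}). \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{split}.} We use the coordinates $(u,p)$, with Euclidean norms, on a ball so small that $\mu$ vanishes only at $0$. Fix a small $s>0$.

We first construct a $C^1$ field $X(u)$, equal to $\mu$ for $|u|\ge s$, whose derivative has the eigenvalue $1$ at each of its zeros. Let $\zeta(u)\in[0,1]$ be smooth, supported in $|u|<s$, and equal to $1$ for $|u|\le s/2$. By Sard's theorem, $\mu$ has a regular value $c$ with $|c|<\min_{s/2\le|u|\le s}|\mu(u)|$. The field $X_0=\mu-\zeta c$ has finitely many zeros $u_i$, all non-degenerate and in $|u|<s/2$. The group of matrices with positive determinant is connected. So there is a smooth map $S(u)$ into this group, equal to $I_\ell$ outside small disjoint balls around the $u_i$, such that
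$$S(u_i)X_0'(u_i)={\rm diag}(\pm1,1,\dots,1).$$
Since $\ell\ge2$, the field $X=SX_0$ has the required property.

Put $\nu(\theta)=M_1(u,p)-\mu(u)$ and $\chi_s(u)=\chi(|u|/s)$. For $\tau>0$ define
$$h=\Bigl(\chi_s\mu+\tau(1-\chi_s)X+\chi\bigl(|\theta|/(2s)\bigr)\,\nu,\ \ M_2\Bigr).$$
Both $\mu$ and $\nu$ vanish at the origin together with their first derivatives. By (\ref{cut}), $h$ is as close to $M$ in $C^1$ as we wish, if we choose first $s$ and then $\tau$ small.

At a zero of $h$ we have $p=\psi(u)$, and so $\nu=0$. If $|u|\ge s$, the first component of $h$ would be a positive multiple of $\mu(u)\ne0$. Hence $|u|<s$, and $|\theta|<2s$ because $\psi'(0)=0$. Near such a point the first component of $h$ is $\tau X(u)$. Therefore $h'$ is block triangular there, with $\tau X'(u)$ as a diagonal block, and $\tau$ is one of its eigenvalues. \qed

\end{document}
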